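# The optimal gap in the correction of graph sequences to geometric property (T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev and Drigalla proved that a sequence of bounded degree graphs with almost boundary property (T) is approximately isomorphic to one with geometric property (T). We determine, for every bounded degree sequence, the largest asymptotic spectral gap in the maximal uniform Roe algebra that an approximately isomorphic sequence can have. It depends only on the Benjamini–Schramm limits, and it is attained without changing the vertex sets or the degree bound. We also prove the expander decomposition theorem of Kun and Alekseev–Drigalla with no loss in the spectral gap.

## 1. Introduction

### Setting

Fix $d\ge2$. All graphs have degrees at most $d$. Multiple edges are counted with multiplicity, and loops are ignored. We write $\Delta$ for the Laplacian, $\partial T$ for the edge boundary of $T$, and $N_r(T)$ for its $r$-neighbourhood. Norms of functions on a graph use counting measure, and
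$$\mathcal E(f)=\langle\Delta f,f\rangle=\sum_{\text{edges }xy}|f(x)-f(y)|^2 .$$
For a finite graph $G$, let $\lambda_1(G)$ be the second smallest eigenvalue of $\Delta$, with $\lambda_1=\infty$ for a single vertex. For a positive operator $a$, put $\operatorname{gap}(a)=\inf(\operatorname{spec}(a)\setminus\{0\})$. Thus $\operatorname{gap}(a)\ge c$ if and only if $a^2-ca\ge0$.

A *box space* is a disjoint union $X=\bigsqcup X_n$ of finite, possibly disconnected, graphs with $|X_n|\to\infty$. Let $\mathbb C[X]$ be the $*$-algebra of bounded $X\times X$ matrices of finite propagation, where distinct components are at infinite distance. Let $\gamma(X)$ be the gap of $\Delta$ in its maximal C\*-completion. The space $X$ has *geometric property (T)* if $\gamma(X)>0$ [WY]. Equivalently, the *asymptotic gap*
$$\gamma_\infty(X)=\sup_k\ \gamma\Big(\bigsqcup_{n\ge k}X_n\Big)$$
is positive.

Two box spaces are *approximately isomorphic* if their $n$-th graphs become isomorphic after deleting $o(|X_n|)$ vertices and edges. This agrees with the definition in [W, AD] when the average degree is bounded away from zero.

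A *perturbation* of $X$ is a box space with the same vertex sets and degree bound, obtained by changing $o(|X_n|)$ edges. The perturbations constructed below can be chosen to preserve either one of the following structures.

* The graphs are simple.
* The graphs are Schreier graphs of permutations $\sigma_n(s)$, where $s$ ranges over a symmetric set $\Sigma$ of size $d$ and $\sigma_n(s^{-1})=\sigma_n(s)^{-1}$. In this case each permutation is changed at $o(|X_n|)$ points.

For a free ultrafilter $\mathfrak u$ on $\mathbb N$, let $\mu_{\mathfrak u}$ be the measure on $\beta X$ obtained as the $\mathfrak u$-limit of the uniform measures on $X_n$.

### Previous results

Willett and Yu [WY] showed that a box space of a residually finite group has geometric (T) exactly when the group has (T). Mimura, Ozawa, Sako and Suzuki [MOSS] showed that a sequence of finite Cayley graphs has geometric (T) exactly when all its limit groups have (T). Winkel [W] showed that geometric (T) passes between approximately isomorphic connected expanders. Kun [Ku] showed that sofic approximations of Kazhdan groups are approximately disjoint unions of expanders.

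The strongest results I know for general sequences are those of Alekseev and Drigalla [AD].

* **Their main theorem.** Almost boundary (T) implies approximate isomorphism to a space with geometric (T). The hypothesis is that $\Delta$ has a gap $c>0$ in $C^*_{\max}(G(X)|_Z)$. Here $G(X)$ is the coarse groupoid and $Z\subseteq\beta X$ is a *core*. We only need that a core is closed and invariant, with $\mu_{\mathfrak u}(Z)=1$ for all $\mathfrak u$.
* A gap $c$ on the ultraproduct spaces $L^2(\beta X,\mu_{\mathfrak u})$ implies approximate isomorphism to a union of expanders.
* Almost boundary (T) implies measured property (T) for each $\mu_{\mathfrak u}$.

Their proof gives Cheeger constant $c^2/(1728d^2)$. For fixed $d$, this yields an ordinary gap of order $c^4$ and a maximal gap of order $c^8$. The recent matrix analogue of the decomposition theorem [ALT] also loses in the gap, from $c$ to $c^2/2^{28}$.

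### A local invariant

Let $\mathcal G_\bullet$ and $\mathcal G_{\bullet\bullet}$ be the spaces of isomorphism classes of rooted and doubly rooted connected graphs, with the local topology. A probability measure $\nu$ on $\mathcal G_\bullet$ defines a measure $\tilde\nu$ on $\mathcal G_{\bullet\bullet}$ by
$$\int F\,d\tilde\nu=\mathbb E_\nu\sum_yF(G,o,y).$$
It is *unimodular* if $\tilde\nu$ is invariant under exchanging the roots; this is the mass transport principle. It is *ergodic* if events invariant under rerooting are trivial.

We use the following standard facts (see [AL] for background). The unimodular measures form a compact metrizable convex set $\mathcal U$. Each $\nu\in\mathcal U$ is the barycentre of a unique probability measure $\theta_\nu$ carried by the ergodic measures. This $\theta_\nu$ is the law of the conditional distribution of $\nu$ given the invariant events.

A finite graph $G$ with a uniform root defines $\nu_G\in\mathcal U$. The *local limits* of $X$ are the limit points of the sequence $\nu_{X_n}$.

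A *positive kernel* over $\nu$ is a Borel function $K:\mathcal G_{\bullet\bullet}\to\mathbb C$ such that $K(G,\cdot,\cdot)$ is almost surely positive semidefinite and $\mathbb E_\nu K(G,o,o)<\infty$. Let $\kappa(\nu)$ be the supremum of the $c\ge0$ such that
$$\int(\Delta_G^2-c\Delta_G)(x,y)\,K(G,x,y)\,d\tilde\nu\ \ge\ 0\tag{1}$$
for every positive kernel $K$. If $K(G,x,y)=\langle\xi_x,\xi_y\rangle$, mass transport rewrites (1) as
$$\mathbb E\Big\|\sum_{y\sim o}(\xi_o-\xi_y)\Big\|^2\ \ge\ \frac c2\,\mathbb E\sum_{y\sim o}\|\xi_o-\xi_y\|^2 .$$
So $\kappa(\nu)>0$ is a spectral form of property (T). A related notion, invariant under rewiring, is studied in [GJM]; we do not use it.

Finally, put
$$\operatorname{Erg}(X)=\overline{\bigcup_{\nu\text{ a local limit of }X}\operatorname{supp}\theta_\nu},\qquad \kappa(X)=\inf_{\nu\in\operatorname{Erg}(X)}\kappa(\nu).$$
Both are invariant under approximate isomorphism. Integrating (1) against $\theta_\nu$ gives
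$$\kappa(\nu)\ge\kappa(X)\quad\text{for every local limit $\nu$ of $X$.}\tag{2}$$

### New results

**Theorem 1.** For every box space $X$,
$$\max\{\gamma_\infty(X'):X'\text{ approximately isomorphic to }X\}=\kappa(X),$$
and the maximum is attained by a perturbation of $X$. Moreover, the following are equivalent:

1. $X$ is approximately isomorphic to a space with geometric (T);
2. $\kappa(X)>0$;
3. one can delete $o(|X_n|)$ vertices from each $X_n$ so that the remaining induced subgraphs form a space with geometric (T).

The proof rests on two further theorems.

**Theorem 2 (lossless expander decomposition).** Let $0<c<\infty$. The Laplacian has gap at least $c$ on $L^2(\beta X,\mu_{\mathfrak u})$ for every $\mathfrak u$ if and only if $X$ has a perturbation $X'$ in which every component of $X'_n$ has $\lambda_1\ge c-\varepsilon_n$, for some sequence $\varepsilon_n\to0$.

**Theorem 3 (formula for the maximal gap).** For every box space $X$,
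$$\gamma(X)=\inf\Big\{\kappa(\nu):\nu\in\overline{\{\nu_C: C\text{ a component of }X\}}\Big\}.$$

Theorem 3 is a quantitative counterpart, for arbitrary graphs, of the characterization in [MOSS].

We use *measured property (T)* in the spectral form of [AD, §4]: the graph Laplacian has a uniform gap in all normal representations. These are defined in §2.

**Corollary 4.**

(a) If $X$ has almost boundary (T) with gap $c$, then some perturbation has $\gamma_\infty\ge c$.

(b) Suppose that $\nu_{X_n}$ converges to an ergodic measure. Then $X$ is approximately isomorphic to a space with geometric (T) if and only if it has measured (T) for one, equivalently every, $\mu_{\mathfrak u}$.

(c) Let $\Gamma$ have a finite symmetric generating set $\Sigma\not\ni1$. Let $\kappa(\Gamma,\Sigma)$ be the gap of $\sum_{s\in\Sigma}(1-s)$ in $C^*_{\max}(\Gamma)$. The permutations of any sofic approximation can be changed at $o(|X_n|)$ points so that the Schreier graphs have $\gamma_\infty=\kappa(\Gamma,\Sigma)$. In particular, all orbits then have $\lambda_1\ge\kappa(\Gamma,\Sigma)-o(1)$. No sofic approximation has larger $\gamma_\infty$.

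(d) Statement (b) fails without ergodicity.

Part (a) is the main theorem of [AD] with no loss in the gap. Part (b) replaces its topological hypothesis by a measured one.

## 2. Normal representations see only the local limit

We begin with two elementary facts.

**(F1)** By edge colouring, every $a\in\mathbb C[X]$ of propagation at most $r$ is a sum of at most $C_r$ terms $ft$. Here $t$ is a permutation of finite propagation, and $f\in\ell^\infty(X)$ satisfies $\|f\|_\infty\le\sup|a(x,y)|$. Hence $\|\pi(a)\|\le C_r\sup|a(x,y)|$ in every representation. Also, $\mathbb C[X]$ is spanned by unitaries, so its positive functionals have GNS representations by bounded operators.

**(F2)** Let $w_i$ be uniformly bounded vectors supported in balls $N_r(z_i)$, where each vertex occurs boundedly often among the $z_i$. Then $\sum_iw_iw_i^*$ is positive in every representation. Indeed, using the $w_i$ as columns writes it as a finite sum of elements $bb^*$ with $b\in\mathbb C[X]$.

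An *invariant mean* is a state $m$ on $\ell^\infty(X)$ such that
$$m_x\sum_ya(x,y)=m_x\sum_ya(y,x)\qquad(a\in\mathbb C[X]).$$
The subscript indicates the variable being averaged. Limits of uniform measures on finite unions of components are invariant means. We also regard $m$ as a Radon measure on $\beta X$.

An invariant mean defines $\nu_m\in\mathcal U$ by $\int\psi\,d\nu_m=m_x\psi(X,x)$ for continuous $\psi$. The local limits of $X$ are exactly the measures $\nu_{\mu_{\mathfrak u}}$.

A vector $\xi$ in a representation $\pi$ defines a measure $m_\xi$ on $\beta X$ by $m_\xi(f)=\langle\pi(f)\xi,\xi\rangle$. Call $\pi$ *$m$-normal* if $m_\xi\ll m$ for all $\xi$. By Borel functional calculus, these are the restrictions to $\mathbb C[X]$ of the normal representations of the measured groupoid used in [AD].

**(F3)** Every representation space is the orthogonal sum of $\{\xi:m_\xi\ll m\}$ and $\{\xi:m_\xi\perp m\}$. Both subspaces are invariant, by (F1) and because permutations of finite propagation preserve $m$.

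**Lemma 5.** For every invariant mean $m$,
$$\kappa(\nu_m)=\inf\{\operatorname{gap}\pi(\Delta):\pi\text{ is $m$-normal}\}.$$

*Proof.* Put $\nu=\nu_m$. Call a function $F$ on $\mathcal G_{\bullet\bullet}$ *local* if it is locally constant with compact support. It defines $F_X\in\mathbb C[X]$ by $F_X(x,y)=F(X,x,y)$. The matrix $\Delta^2-c\Delta$ has this form. Consider the identity
$$\langle\pi(F_X)\xi,\xi\rangle=\int FK\,d\tilde\nu\qquad\text{for all local }F.\tag{3}$$
It suffices to prove two statements. Every positive kernel $K$ satisfies (3) for some vector in some normal representation. Conversely, in every normal representation, a dense set of vectors satisfy (3) for some positive kernel.

*From kernels to vectors.* We have $|K(x,y)|\le(K(x,x)+K(y,y))/2$. So $K$ is integrable on each compact set $\{\operatorname{dist}(x,y)\le r\}$. Choose local $K_j$ converging to $K$ in $L^1$ on each of these sets, and define
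$$\omega(a)=\lim_j\ m_x\sum_ya(x,y)K_j(X,x,y).$$
The limit exists because the sequence is Cauchy. If $b$ has propagation at most $r$, invariance of $m$ gives
$$\omega(bb^*)=\lim_j\ m_z\sum_{x,y\in N_r(z)}b(x,z)\overline{b(y,z)}K_j(X,x,y).$$

Let $e_j(G,o)$ be the entrywise $\ell^1$-distance from the matrix $K_j|_{N_r(o)\times N_r(o)}$ to the positive semidefinite cone. This function is locally constant, and by mass transport
$$\int e_j\,d\nu\le\mathbb E_\nu\sum_{x,y\in N_r(o)}|K_j-K|(G,x,y)\longrightarrow0 .$$
The inner sum in the formula for $\omega(bb^*)$ lies within $\sup|b|^2\,e_j(X,z)$ of $[0,\infty)$. Hence $\omega$ is positive.

The restriction of $\omega$ to $\ell^\infty(X)$ is a norm limit of measures absolutely continuous with respect to $m$. By (F3), the GNS representation is normal. Its cyclic vector satisfies (3).

*From vectors to kernels.* Let $\pi$ be normal. The vectors with $m_\xi\le Lm$ for some $L$ are dense, as one sees by cutting down to the sets $\{dm_\xi/dm\le L\}$. Fix such a vector.

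Let $F$ be local and supported on $\{\operatorname{dist}\le r\}$. Write $F_X=qb$, where $q(x)=\max_y|F_X(x,y)|$ and $|b(x,y)|\le1$. By (F1),
$$|\langle\pi(F_X)\xi,\xi\rangle|\le C_r\|\xi\|\,\|\pi(q)\xi\|\le C_r\sqrt L\,\|\xi\|\,\|F\|_{L^2(\tilde\nu)}.$$
The Riesz representation theorem gives a locally square integrable $K$ satisfying (3). It remains to prove that $K$ is positive semidefinite.

Take a rooted $r$-ball $D$, a vector $v\in\mathbb Q(i)^D$, and a locally constant $\psi\ge0$ on $\mathcal G_\bullet$. Put
$$F(G,x,y)=\sum_z\psi(G,z)\sum_{\phi:N_r(z)\cong D}v(\phi x)\overline{v(\phi y)} .$$
The inner sum runs over rooted isomorphisms, and $v\circ\phi$ is extended by zero. This $F$ is local, and $\pi(F_X)\ge0$ by (F2). By (3) and mass transport,
$$\mathbb E_\nu\Big[\psi(G,o)\sum_{\phi:N_r(o)\cong D}\ \sum_{x,y}v(\phi x)\overline{v(\phi y)}K(G,x,y)\Big]\ge0 .$$
Here $\psi$ is arbitrary, and there are countably many choices of $r,D,v$. So almost surely, for all $r$ and all $w\in\mathbb Q(i)^{N_r(o)}$,
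$$\sum_{\alpha\in\operatorname{Aut}(N_r(o),o)}\ \sum_{x,y}w(x)\overline{w(y)}K(G,\alpha x,\alpha y)\ge0 .$$
Fix a finitely supported $w$. By König's lemma, for large $r$ every such $\alpha$ agrees on $\operatorname{supp}w$ with an automorphism of $G$. Since $K$ depends only on isomorphism classes, the inner sums are then all equal. Thus $K(G,\cdot,\cdot)$ is positive semidefinite. ∎

Taking $m$ uniform on a component $C$ gives $\kappa(\nu_C)=\lambda_1(C)$.

## 3. Proof of Theorem 3

Let $c_0$ be the infimum in the theorem. An ultrafilter $\mathfrak v$ on the set of components, possibly principal, defines the invariant mean
$$m_{\mathfrak v}(f)=\lim_{C\to\mathfrak v}\frac1{|C|}\sum_{x\in C}f(x).$$
The associated unimodular measures are exactly the points of $\overline{\{\nu_C\}}$. So Lemma 5 gives $\gamma(X)\le c_0$.

For the converse, fix a finite $c\le c_0$ and let $\lambda>0$ lie in the maximal spectrum of $\Delta$. We show that $\lambda\ge c$.

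Extend the corresponding character of $C^*(1,\Delta)$ to a pure state. This gives an irreducible representation $\pi$ and a unit vector with $\pi(\Delta)\xi=\lambda\xi$. Indicators of unions of components are central, so $\pi$ sends each to $0$ or $1$. Those sent to $1$ form an ultrafilter $\mathfrak v$. Put $m=m_{\mathfrak v}$.

By (F3), either $\pi$ is $m$-normal or $m_\xi\perp m$. In the first case, Lemma 5 gives $\lambda\ge\kappa(\nu_m)\ge c$.

In the second case we use a sharp form of Winkel's observation that expansion controls small sets in all representations [W, Proposition 3.1]. Let $0<\varepsilon<1$. By regularity and total disconnectedness of $\beta X$, there is $S\subseteq X$ with
$$m(S)<\varepsilon,\qquad\|\xi-\pi(1_S)\xi\|<\varepsilon .$$
The components with $|S\cap C|\ge\varepsilon|C|$ form a set outside $\mathfrak v$. Remove them from $S$; this does not change $\pi(1_S)$. Since $\lambda_1(C)\ge c$, Cauchy–Schwarz now gives $\mathcal E(f)\ge(1-\varepsilon)c\|f\|^2$ for $f$ supported in $S\cap C$.

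Let $T$ be a component of the graph induced on $S$. The matrix $1_T\Delta1_T$ on $\ell^2(T)$ has least eigenvalue $\lambda_T\ge(1-\varepsilon)c$. By Perron–Frobenius, it has a corresponding eigenvector $h>0$. For $x\in T$,
$$\sum_{y\in T,\ y\sim x}\frac{h(y)}{h(x)}=\deg x-\lambda_T\le d .$$
So the vectors $w_{xy}=\sqrt{h(y)/h(x)}\,\delta_x-\sqrt{h(x)/h(y)}\,\delta_y$, indexed by the edges inside $S$, are uniformly bounded. Comparing entries gives
$$1_S\Delta1_S=\sum_T\lambda_T1_T+\sum_{xy}w_{xy}w_{xy}^* .$$
By (F2), $\pi(1_S\Delta1_S)\ge(1-\varepsilon)c\,\pi(1_S)$. Evaluating at $\xi$ and letting $\varepsilon\to0$ gives $\lambda\ge c$. ∎

## 4. Repairing one graph without loss

In §§4–5, functions are real and $0<c<\infty$ is fixed. For a finite graph $G$, put
$$\operatorname{Var}(f)=\|f\|^2-\frac1{|G|}\Big(\sum_xf(x)\Big)^2,\qquad \operatorname{def}(G)=\max_{\|f\|_\infty\le1}\big(c\operatorname{Var}(f)-\mathcal E(f)\big)\ge0 .$$
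Changing one edge changes the defect by at most $4$.

**Proposition 6.** For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $\operatorname{def}(G)\le\eta|G|$, then changing at most $\varepsilon|G|$ edges gives a graph $G'$ on the same vertices, with degrees at most $d$ and $\lambda_1(G')\ge c-\varepsilon$.

If $G$ is simple, $G'$ can be taken simple. If $G$ is a Schreier graph, $G'$ can be obtained by changing at most $\varepsilon|G|$ values of the permutations.

The obstruction consists of eigenfunctions concentrated on small sets. We confine them to a negligible region and cut all edges near it. We then reconnect the loose ends to tree-like edges, which we create elsewhere by taking covers. Attaching trees to control localized eigenvectors is a known device; see for example [AW].

*Proof.* Testing an eigenfunction with $\|f\|_\infty=1$ gives $\lambda_1(G)\ge c-\operatorname{def}(G)$. This handles graphs of bounded size. Arguing by contradiction, it therefore suffices to prove the following claim.

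> Let $G$ run through a sequence with $n=|G|\to\infty$ and $\operatorname{def}(G)=o(n)$. For each fixed $0<\varepsilon<c/8$, one can make $o(n)$ changes to obtain $\lambda_1(G')\ge c-7\varepsilon-o(1)$.

Throughout, $n$ is large and $V$ is the vertex set.

**Darts.** We describe $G$ by $d$ *darts* at each vertex and an involution $e\mapsto\bar e$ on the darts. The vertex carrying $e$ is $e^-$, and $e^+=(\bar e)^-$. Missing degree is filled by half-loops, that is, darts with $e=\bar e$. In the Schreier case the darts are the pairs $(x,s)$, with label $s$, and $\overline{(x,s)}=(\sigma(s)x,s^{-1})$.

We will change only the involution. In the Schreier case we always pair inverse labels, so the result is again a Schreier graph. With $Af(x)=\sum_{e^-=x}f(e^+)$, we have $\Delta=d-A$. Put
$$\rho=d-c+2\varepsilon,\qquad\delta=\varepsilon/(2c).$$

**Step 1: a negligible bad set.** We find $B\subseteq V$ with $|B|=o(n)$ such that
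$$\|1_SA1_S\|\le\rho\qquad\text{whenever }S\subseteq V\setminus B,\ |S|\le\delta n.\tag{4}$$

Choose $M>1$ with $(c-2\varepsilon)\log M+\frac12<(c-\varepsilon)(\log M-2)$. Call $u:V\to[0,1]$ a *witness* if
$$\mathcal E(u)+M^{-2}|\operatorname{supp}u|\le(c-\varepsilon)\|u\|^2 .$$
If $|\operatorname{supp}u|\le2\delta n$, then $c\operatorname{Var}(u)\ge(c-\varepsilon)\|u\|^2$. So a witness with support of size at most $2\delta n$ has $|\operatorname{supp}u|\le M^2\operatorname{def}(G)=o(n)$.

Among witnesses with support of size at most $\delta n$, choose $u_0$ with largest support, allowing $u_0=0$. Put $B=N_1(\operatorname{supp}u_0)$.

No nonzero witness $u$ is supported in a set $S$ as in (4). Otherwise $u_0+u$ would be a witness with support of size at most $2\delta n$, hence of size $o(n)$. This contradicts maximality.

Suppose that (4) fails. Then some nonzero $f\ge0$ supported in $S$ has $\mathcal E(f)\le(c-2\varepsilon)\|f\|^2$. Let $f_t(x)$ be the length of $[0,f(x)]\cap[t,Mt]$. Then
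$$\int_0^\infty\mathcal E(f_t)\frac{dt}t\le\mathcal E(f)\log M,\qquad \int_0^\infty t^2|\operatorname{supp}f_t|\frac{dt}t=\frac{\|f\|^2}2,$$
$$\int_0^\infty\|f_t\|^2\frac{dt}t\ge\|f\|^2\int_{1/M}^1(1-s)^2\frac{ds}s\ge(\log M-2)\|f\|^2 .$$
The first inequality uses $|f_t(x)-f_t(y)|\le|f(x)-f(y)|$ together with
$$\int_0^\infty|f_t(x)-f_t(y)|\,\frac{dt}t=|f(x)-f(y)|\log M.$$
By the choice of $M$, some $t$ satisfies $\mathcal E(f_t)+t^2|\operatorname{supp}f_t|<(c-\varepsilon)\|f_t\|^2$. Then $f_t/(Mt)$ is a nonzero witness supported in $S$. This contradiction proves (4).

**Constants and quadratic forms.** For each fixed $k$, some ball of radius $k$ misses $B$. By (4), $\rho^{2k}$ is at least the number of closed walks of length $2k$ at its centre. This is at least the corresponding number in the universal cover, the $d$-regular tree. By Kesten's formula for the spectral radius of that tree, $\rho\ge2\sqrt{d-1}$.

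Let $g\in(0,1]$ be the smaller solution of
$$g^{-1}+(d-1)g=\rho .\tag{5}$$
The sequence $g_0=0$, $g_{k+1}=(\rho-(d-1)g_k)^{-1}$ increases to $g$. Fix $R\ge3$ with $d(g-g_R)\le\varepsilon$ and $2d/R^2\le\varepsilon$. Put $\delta'=\delta/d^{R+1}$, and call $f$ *small* if $|\operatorname{supp}f|\le\delta'n$.

Given an involution-invariant set of *cut* darts with weights $w(e)$, consider the form
$$Q(f)=\sum_{e\text{ uncut}}f(e^-)f(e^+)+\sum_{e\text{ cut}}w(e)f(e^-)^2 .$$
If $\vartheta:V\to\mathbb R$ changes by at most $\pi/(2R)$ along each uncut dart, then
$$Q(f)\le Q(f\cos\vartheta)+Q(f\sin\vartheta)+\varepsilon\|f\|^2 .\tag{6}$$
This is the standard IMS localization formula. It holds because
$$Q(f)-Q(f\cos\vartheta)-Q(f\sin\vartheta)=\sum_{e\text{ uncut}}\big(1-\cos(\vartheta(e^-)-\vartheta(e^+))\big)f(e^-)f(e^+).$$

**Step 2: cutting near $B$.** Let $F$ be the set of darts with at least one end in $N_R(B)$, so that $|F|=o(n)$. Let $Q_0$ be the form of $G$ with $F$ cut and given weight $g$. We claim that
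$$Q_0(f)\le(\rho+\varepsilon)\|f\|^2\qquad\text{for small }f.\tag{7}$$

A vertex $x\in N_R(B)$ contributes only $dg\,f(x)^2\le\rho f(x)^2$. So we may assume that $\operatorname{supp}f$ misses $N_R(B)$. Then (4) applies to $S=N_R(\operatorname{supp}f)$. Perron vectors of the components of $S$ give a function $h$ that is positive on $S$, zero elsewhere, and satisfies $Ah\le\rho h$ on $S$.

We show by induction that $h(e^+)\ge g_kh(e^-)$ whenever $N_{k-1}(e^+)\subseteq S$. For $k=0$ this holds for all darts. Suppose that $y=e^+$ and $N_k(y)\subseteq S$. Apply the inductive hypothesis to the $d-1$ darts at $y$ other than $\bar e$. This gives
$$\rho h(y)\ge h(e^-)+(d-1)g_kh(y),$$
which is the statement for $k+1$.

Consequently $g\le h(e^+)/h(e^-)+\varepsilon/d$ whenever $e^-\in\operatorname{supp}f$. Use this on the cut darts. On the uncut darts use
$$2f(x)f(y)\le\frac{h(y)}{h(x)}f(x)^2+\frac{h(x)}{h(y)}f(y)^2.$$
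We obtain
$$Q_0(f)\le\sum_{x\in\operatorname{supp}f}\Big(\frac{Ah(x)}{h(x)}+\varepsilon\Big)f(x)^2,$$
which proves (7).

**Step 3: creating tree-like edges.** There are $\Omega(n)$ disjoint balls of radius $3R$ that miss $N_{R+1}(B)$. They have boundedly many isomorphism types as rooted dart structures, including labels if present. So $\Omega(n)$ of them are copies of a single rooted ball $(D,z)$.

Let $I$ be the set of darts of $D$ with both ends in $N_{2R}(z)$. The group
$$\langle a_e\ (e\in I)\mid a_ea_{\bar e}=1\rangle$$
is a free product of copies of $\mathbb Z$ and $\mathbb Z/2$, so it is residually finite. Choose a finite quotient $\Lambda$ in which the reduced words of length at most $2R$ remain distinct. Its order can be bounded in terms of $d$ and $R$.

For each orbit $\{e,\bar e\}\subseteq F$, reserve its own $|\Lambda|$ copies of $D$. This is possible because $|F|=o(n)$. Identify these copies with $D\times\Lambda$, and call their union a *block*. In each block, redefine the involution by
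$$\overline{(b,q)}=(\bar b,qa_b)\qquad(b\in I,\ q\in\Lambda).$$
Let $G_1$ be the resulting graph. Let $Q_1$ be its form, with $F$ cut and given weight $g$.

Each block is a cover of $D$. A positive Perron vector of $D$ pulls back to the block. So the adjacency matrix of the block has the same norm as that of $D$, which is at most $\rho$ by (4).

Let $\ell$ be the distance in $G$ to the set of centres of the reserved balls. On a block, $\ell$ depends only on the $D$-coordinate. Hence $\ell$ is also $1$-Lipschitz on $G_1$. Apply (6) with
$$\vartheta=\frac\pi2\min\{1,(\ell-2R)_+/R\}.$$
The function $f\sin\vartheta$ vanishes at both ends of every changed dart, so $Q_1$ and $Q_0$ agree on it. The function $f\cos\vartheta$ is supported on $\{\ell<3R\}$, where $Q_1$ is the adjacency form of the blocks. Therefore
$$Q_1(f)\le(\rho+2\varepsilon)\|f\|^2\qquad\text{for small }f.\tag{8}$$

Distinct non-backtracking walks of length at most $2R$ from $(z,1)$ end at distinct $\Lambda$-coordinates. So the ball of radius $R+1$ about $(z,1)$ in $G_1$ is a ball of the $d$-regular tree.

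**Step 4: reconnecting.** For each orbit in $F$, fix a representative $e$. Choose a dart $e_*$ at the vertex $(z,1)$ of its block. In the Schreier case, choose $e_*$ with the same label as $e$. Form $Q_2$ from $Q_1$ by also cutting all darts $e_*$ and $\bar e_*$, with weight $g^{-1}$.

Let $\ell'$ be the distance in $G_1$ to the set of ends of these darts. Apply (6) with $\vartheta=\frac\pi2\min\{1,\ell'/R\}$. The forms $Q_2$ and $Q_1$ agree on $f\sin\vartheta$.

After the cuts, $f\cos\vartheta$ is supported on a disjoint union of trees rooted at the ends of the $e_*$. Every vertex of these trees has at most $d-1$ children. For a parent $x$ and a child $y$, use
$$2u(x)u(y)\le g\,u(x)^2+g^{-1}u(y)^2 .\tag{9}$$
Each vertex then receives total weight at most $(d-1)g+g^{-1}=\rho$. At a root, the term $g^{-1}$ comes from the cut dart. Together with (8), this gives $Q_2(f)\le(\rho+3\varepsilon)\|f\|^2$ for small $f$.

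Now define $G'$ from $G_1$ as follows.

* If $e\ne\bar e$, pair $e$ with $\bar e_*$, and pair $\bar e$ with $e_*$.
* If $e=\bar e$, pair $e$ with $\bar e_*$, and make $e_*$ a half-loop.

This respects labels, since a half-loop has a label with $s=s^{-1}$. Each new edge joins a dart of weight $g$ to one of weight $g^{-1}$. Each new half-loop had weight $g^{-1}\ge1$. By (9), the adjacency form of $G'$ is at most $Q_2$. So the energy $\mathcal E'$ of $G'$ satisfies
$$\mathcal E'(f)\ge(c-5\varepsilon)\|f\|^2\qquad\text{for small }f.\tag{10}$$

We have changed $O(|F|)=o(n)$ darts, so $\operatorname{def}(G')=o(n)$.

If $G$ is simple, then so is $G'$. In Step 3, distinct half-loops at a vertex receive distinct elements of $\Lambda$. In Step 4, each end of $e_*$ receives at most one new edge, and that edge leaves its block.

**Step 5: the gap.** Let $\sum f=0$ and $\|f\|^2=n$. For $t>0$, write $f=u+v$, where $u$ is the truncation of $f$ to $[-t,t]$. Then
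$$\int_0^\infty2\langle u,v\rangle\frac{dt}t=\int_0^\infty2\sum_x(|f(x)|-t)_+\,dt=n .$$
Fix $t_0$ with $t_0^{-2}\le\min\{\delta',\varepsilon/c\}$, and put $t_1=t_0e^{c/\varepsilon}$. Some $t\in[t_0,t_1]$ has $2\langle u,v\rangle\le\varepsilon n/c$.

For this $t$ we have $|\operatorname{supp}v|\le n/t_0^2$. So $v$ is small, and $(\sum u)^2=(\sum v)^2\le\varepsilon n^2/c$. Both $u$ and $v$ are nondecreasing functions of $f$, so $\mathcal E'(f)\ge\mathcal E'(u)+\mathcal E'(v)$. Using the defect for $u$ and (10) for $v$,
$$\mathcal E'(f)\ge c\|u\|^2-\varepsilon n-t_1^2\operatorname{def}(G')+(c-5\varepsilon)\|v\|^2\ge(c-7\varepsilon-o(1))\,n .$$
This proves the claim. ∎

## 5. Proof of Theorem 2

Suppose first that the perturbation exists. Its Laplacians satisfy $(\Delta_n')^2-c\Delta_n'\ge-o(1)$. They induce the same operators on the spaces $L^2(\beta X,\mu_{\mathfrak u})$ as the original Laplacians. So these operators have gap at least $c$.

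For the rest of this section, assume that the gap on every $L^2(\beta X,\mu_{\mathfrak u})$ is at least $c$. Let $\varphi$ be continuous, with $\varphi\le0$ on $\{0\}\cup[c,\infty)$. Then
$$\sup_{f:X_n\to[-1,1]}\langle\varphi(\Delta)f,f\rangle=o(|X_n|).\tag{11}$$
Indeed, by polynomial approximation, a sequence violating (11) would contradict $\varphi(\Delta)\le0$ on some $L^2(\beta X,\mu_{\mathfrak u})$.

The next lemma is essentially the partition step of [Ku] and [AD]. We include a short proof. It follows Kun's greedy procedure and uses random signs as in [ALT].

**Lemma 7.** Put $h=c/144$. There are partitions $\mathcal P_n$ of $X_n$, with $k_n=o(|X_n|)$ edges joining different parts, such that $|\partial T|\ge h|T|$ whenever $T\subseteq P\in\mathcal P_n$ and $|T|\le|P|/2$. Boundaries are taken in $X_n$.

*Proof.* Fix $\alpha>0$. For large $t$, the function
$$\varphi(\lambda)=(1-e^{-t\lambda})^2+\alpha^{-2}\lambda e^{-2t\lambda}-2\lambda/c$$
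is nonpositive on $\{0\}\cup[c,\infty)$. Call $T\subseteq X_n$ *bad* if $\langle\varphi(\Delta)1_T,1_T\rangle>|T|/72$.

Let $T_j$ be disjoint bad sets. Apply (11) to $\sum\pm1_{T_j}$ and average over independent signs. This shows that $\sum|T_j|=o(|X_n|)$, uniformly over such families.

Suppose that $T$ is not bad and $|\partial T|<h|T|$. Then $u=e^{-t\Delta}1_T$ satisfies
$$\|u-1_T\|^2+\alpha^{-2}\mathcal E(u)\le|T|/36 .$$
For $s\in[\frac13,\frac23]$, the set $U_s=\{u>s\}$ therefore has $|U_s\triangle T|\le|T|/4$. At most $\frac54d|T|$ edges meet $U_{1/3}$. The coarea formula and Cauchy–Schwarz give
$$\int_{1/3}^{2/3}|\partial U_s|\,ds\le\Big(\tfrac54d|T|\,\mathcal E(u)\Big)^{1/2}.$$
Hence some $U=U_s$ satisfies
$$|U\triangle T|\le|T|/4,\qquad|\partial U|\le\sqrt d\,\alpha|T| .\tag{12}$$

Start with $W=X_n$. While $W$ contains a set $T$ with $|\partial T|<h|T|$, choose such a set of least size and proceed as follows.

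* If $T$ is bad, discard it from $W$.
* Otherwise take $U$ as in (12), declare $P=U\cap W$ a part, and remove it from $W$.

In the second case $\frac34|T|\le|P|\le\frac54|T|$. Subsets of $P$ of size at most $|P|/2$ are smaller than $T$, so they have the required expansion.

Consider the cells formed by the parts, the discarded sets and the final $W$. An edge between two cells lies in the set $\partial U$ or $\partial T$ associated with the cell removed first. So the number $k$ of such edges is at most $\frac43\sqrt d\,\alpha|X_n|+o(|X_n|)$. The final $W$ satisfies $h|W|\le|\partial W|\le k$.

Split $W$ and the discarded sets into singletons. The resulting partition has $O(\alpha|X_n|)+o(|X_n|)$ crossing edges. Let $\alpha\to0$ sufficiently slowly. ∎

The constant $h$ is far from sharp. The next lemma recovers the original constant $c$.

**Lemma 8.** The graphs $G_P$ induced on the parts satisfy $\sum_{P\in\mathcal P_n}\operatorname{def}(G_P)=o(|X_n|)$.

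*Proof.* Let $\Pi$ be the orthogonal projection onto the functions constant on parts. For $T\subseteq X_n$, Lemma 7 gives
$$\|(1-\Pi)1_T\|^2\le\sum_P\min\{|P\cap T|,|P\setminus T|\}\le\frac{|\partial T|+2k_n}h .$$

Let $\|f\|_\infty\le1$ and $u=e^{-t\Delta}f$. Then $\|u\|_\infty\le1$ and $\mathcal E(u)\le|X_n|/t$. Write $u=-1+\int_{-1}^11_{\{u>s\}}\,ds$. Cauchy–Schwarz and coarea give
$$\|(1-\Pi)u\|^2\le\frac2h\Big(\sum_{\text{edges }xy}|u(x)-u(y)|+4k_n\Big)\le\frac2h\Big(\sqrt{d/t}\,|X_n|+4k_n\Big).$$
On the other hand, (11) applied to $\varphi(\lambda)=c(1-e^{-t\lambda})^2-\lambda$ gives
$$c\|f-u\|^2\le\mathcal E(f)+o(|X_n|).$$

We have $\|(1-\Pi)f\|\le\|f-u\|+\|(1-\Pi)u\|$. Let $n\to\infty$ and then $t\to\infty$. We obtain, uniformly in $f$,
$$c\sum_P\operatorname{Var}(f|_P)=c\|(1-\Pi)f\|^2\le\mathcal E(f)+o(|X_n|).$$
The crossing edges contribute at most $4k_n$ to $\mathcal E(f)$. Now choose $f$ to attain the defect on every part. ∎

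To finish the proof of Theorem 2, delete the crossing edges. In the Schreier case, replace each permutation on each part $P$ by its first return map to $P$. This changes $O(k_n)$ values. It only adds edges to $G_P$, so it does not increase the defect.

Fix $\varepsilon>0$ and take $\eta$ from Proposition 6. By Lemma 8, the parts with $\operatorname{def}(G_P)>\eta|P|$ cover $o(|X_n|)$ vertices. Make those vertices isolated; in the Schreier case, make them fixed points. Apply Proposition 6 to all other parts.

After $(\varepsilon+o(1))|X_n|$ changes, every component has $\lambda_1\ge c-\varepsilon$. Let $\varepsilon\to0$ sufficiently slowly. ∎

## 6. Proof of Theorem 1

**Lemma 9.** Suppose that $b=\liminf_n\min_{C\subseteq X_n}\lambda_1(C)>0$, where $C$ runs over components.

(i) $\operatorname{Erg}(X)\subseteq\overline{\{\nu_C\}}$.

(ii) There are unions of components covering $o(|X_n|)$ vertices whose deletion, or replacement by isolated vertices, gives a space $X'$ with $\gamma_\infty(X')\ge\min\{b,\kappa(X)\}$.

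*Proof.* Fix $0<b'<b$. Consider the measures $\nu\in\mathcal U$ satisfying
$$b'\,\mathbb E_\nu|\psi-\mathbb E_\nu\psi|^2\le\tfrac12\,\mathbb E_\nu\sum_{y\sim o}|\psi(G,o)-\psi(G,y)|^2$$
for all continuous $\psi$. They form a closed set, which contains $\nu_C$ for all components of $X_n$ when $n$ is large. The inequality extends to $\psi\in L^2(\nu)$ by density. So all measures in this set are ergodic.

The probability measure
$$\theta_n=\sum_{C\subseteq X_n}\frac{|C|}{|X_n|}\,\delta_{\nu_C}$$
has barycentre $\nu_{X_n}$. Every limit point of $(\theta_n)$ is carried by ergodic measures. By uniqueness of the ergodic decomposition, these limit points are exactly the $\theta_\nu$ for local limits $\nu$ of $X$. This proves (i).

Fix a metric on $\mathcal U$. It also follows that there are $\varepsilon_n\to0$ with
$$\theta_n\{\nu:\operatorname{dist}(\nu,\operatorname{Erg}(X))\ge\varepsilon_n\}\to0 .$$
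Delete the corresponding components, or make their vertices isolated.

Consider a tail of the resulting space. Every point in the closure of its component measures is a component measure of that tail, the one-vertex graph, or a point of $\operatorname{Erg}(X)$. Theorem 3 now gives (ii). ∎

**Upper bound.** Let $X'$ be approximately isomorphic to $X$, and let $Y$ be a tail of $X'$ with $\gamma(Y)>0$. All components of $Y$ have $\lambda_1\ge\gamma(Y)$. Lemma 9(i) and Theorem 3 give
$$\gamma(Y)\le\kappa(Y)=\kappa(X).$$
Hence $\gamma_\infty(X')\le\kappa(X)$.

**Attainment.** Put $c=\kappa(X)$. If $c=0$, take $X'=X$.

If $c=\infty$, apply (2) and test (1) with $K(G,x,y)=1_{x=y}$. This shows that every local limit is a single vertex. So $X_n$ has $o(|X_n|)$ edges, and we delete them all.

Suppose that $0<c<\infty$. The representation on $L^2(\beta X,\mu_{\mathfrak u})$ is $\mu_{\mathfrak u}$-normal. By (2) and Lemma 5, its gap is at least $c$. Theorem 2, followed by Lemma 9(ii), gives a perturbation with $\gamma_\infty\ge c$.

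**The equivalences.** We have proved that statements 1 and 2 are equivalent. Clearly 3 implies 1. Assume 2, and fix a finite $c$ with $0<c\le\kappa(X)$. As above, Lemmas 7 and 8 apply.

Delete the ends of all crossing edges. Deleting a vertex increases the defect by at most $d$, as one sees by extending functions by zero. So the remaining parts still have total defect $o(|X_n|)$. After deleting further parts covering $o(|X_n|)$ vertices, every remaining part $G$ has $\operatorname{def}(G)\le\eta_n|G|$, where $\eta_n\to0$.

We now use a standard pruning argument. Call $T\subseteq G$ *sparse* if $|\partial T|\le c|T|/4$. Testing the defect on $1_T$ shows that a sparse set with $|T|\le\frac23|G|$ has $|T|\le12\eta_n|G|/c$. For large $n$, this is at most $|G|/3$.

Delete a largest such set $T$. Suppose that a nonempty set $T'$ of size at most $|G-T|/2$ were sparse in $G-T$. Then $T\cup T'$ would be sparse in $G$ and of size at most $\frac23|G|$, contradicting maximality.

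So $G-T$ has Cheeger constant at least $c/4$. Cheeger's inequality gives $\lambda_1(G-T)\ge c^2/(32d)$. We have deleted $o(|X_n|)$ vertices in total, and Lemma 9(ii) yields statement 3. ∎

## 7. Proof of Corollary 4

**(a)** Let $Z$ be the core, and put
$$\mathcal M=\{\nu_m: m\text{ an invariant mean with }m(Z)=1\}.$$
This set is compact, because $Z$ is closed, and it contains all local limits of $X$.

If $m(Z)=1$, every $m$-normal representation vanishes on $C_0(\beta X\setminus Z)$. The ideal this generates is the kernel of the restriction map onto $C^*_{\max}(G(X)|_Z)$, so the representation factors through that algebra. By Lemma 5, $\kappa\ge c$ on $\mathcal M$. By Theorem 1, it remains to show that $\operatorname{Erg}(X)\subseteq\mathcal M$.

Let $\nu=\nu_m\in\mathcal M$, with $m(Z)=1$, and let $E$ be an invariant event with $\nu(E)>0$. Choose locally constant $\psi_j\ge0$ converging to $1_E/\nu(E)$ in $L^1(\nu)$. Then
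$$m'(f)=\lim_j\ m_x\big(\psi_j(X,x)f(x)\big)$$
is a mean with $m'\ll m$. It is invariant, because $\psi_j(G,x)-\psi_j(G,y)\to0$ in $L^1(\tilde\nu)$ on each set $\{\operatorname{dist}\le r\}$. Thus $\nu(\cdot\mid E)=\nu_{m'}\in\mathcal M$.

Given $\nu'\in\operatorname{supp}\theta_\nu$, let $E$ be the event that the ergodic component lies in a small closed convex neighbourhood of $\nu'$. Then $\nu(\cdot\mid E)$ lies in that neighbourhood. Since $\mathcal M$ is closed, $\nu'\in\mathcal M$. Hence $\operatorname{Erg}(X)\subseteq\mathcal M$.

**(b)** If the limit $\nu$ is ergodic, then $\operatorname{Erg}(X)=\{\nu\}$, and $\nu_{\mu_{\mathfrak u}}=\nu$ for every $\mathfrak u$. Apply Lemma 5 and Theorem 1.

**(c)** After changing $o(|X_n|)$ values, we may assume that $\sigma_n(s^{-1})=\sigma_n(s)^{-1}$. The Schreier graphs converge to the point mass $\nu$ at the Cayley graph $G$. By Theorem 1, it suffices to show that $\kappa(\nu)=\kappa(\Gamma,\Sigma)$.

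A positive kernel over $\nu$ is $\Gamma$-invariant. So it equals $\phi(x^{-1}y)$ for a positive definite function $\phi$ on $\Gamma$, and the integral in (1) is $\phi(\Delta^2-c\Delta)$.

Conversely, let $\phi$ be positive definite. Since $\Gamma$ is a cocompact lattice in $\operatorname{Aut}(G)$, the quotient $\Gamma\backslash\operatorname{Aut}(G)$ has an invariant probability measure. Then
$$K(G,x,y)=\int_{\Gamma\backslash\operatorname{Aut}(G)}\phi\big((\alpha x)^{-1}\alpha y\big)\,d\alpha$$
is a positive kernel. Automorphisms preserve $\Delta$, so the integral in (1) is again $\phi(\Delta^2-c\Delta)$. Thus (1) holds for all $K$ exactly when $\Delta^2-c\Delta\ge0$ in $C^*_{\max}(\Gamma)$.

**(d)** Let $H_1,H_2,\dots$ be connected $4$-regular expanders with girth tending to infinity, for example the standard Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$ [Lu]. Let $X_n$ consist of $\lfloor2^{-k}n/|H_k|\rfloor$ copies of $H_k$ for each $k$, padded with isolated vertices to size $n$. Then
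$$\nu_{X_n}\to\nu=\sum_k2^{-k}\nu_{H_k},\qquad\kappa(\nu)\ge\inf_k\lambda_1(H_k)>0 .$$
By Lemma 5, $X$ has measured (T) for every $\mu_{\mathfrak u}$, with a uniform gap.

However, $\operatorname{supp}\theta_\nu$ contains the point mass at the $4$-regular tree. This tree is a Cayley graph of the free group of rank two, which does not have (T). By the computation in (c), $\kappa(X)=0$. By Theorem 1, no space approximately isomorphic to $X$ has geometric (T). ∎
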